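\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn-thm}[thm]{Definition--Theorem}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\FF}{\mathbb F}
\newcommand{\XX}{\mathcal X}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Separably rationally connected varieties and specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Over the complex numbers, rational connectedness is a deformation invariant.
By \cite{kmm}, in a smooth projective family over a connected base,
$$
\mbox{one fiber is rationally connected}\quad\Rightarrow\quad
\mbox{all fibers are rationally connected.}
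$$
The proof has two halves. Openness holds because a very free rational curve
deforms to the nearby fibers. This works in every characteristic, and it shows
that separable rational connectedness is an open condition. Closedness is proved
by turning chains of rational curves into very free curves, and here one needs
generic smoothness.

Closedness would also be useful in positive characteristic. For instance,
Starr, Tian and Zong prove weak approximation at a place of good reduction by
showing that the closed fiber is separably rationally connected. They ask whether
this is automatic once the closed fiber is known to have many free curves
\cite[Problem 1.6]{stz}:

\begin{quote}
Let $\XX$ be smooth and projective over a discrete valuation ring. Assume that
the geometric generic fiber is separably rationally connected and the closed fiber
is freely rationally connected. Is the closed fiber then separably rationally
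connected?
\end{quote}

We show that the answer is no, both in equal and in mixed characteristic.
The examples are explicit threefolds with residue characteristic $2$.
One of the closed fibers is globally $F$-regular, so a smooth globally
$F$-regular variety need not be separably rationally connected either.

The notions involved are the following.

\begin{defn-thm}\label{defs} (cf.\ \cite[II.3, IV.3]{kol96}, \cite{shen})
Let $X$ be a smooth projective variety over an algebraically closed field.
A nonconstant morphism $f:\PP^1\to X$ is {\it free} if $f^*T_X$ is globally
generated and {\it very free} if $f^*T_X$ is ample.

$X$ is {\it separably rationally connected} (or SRC) iff it contains a very free
rational curve. It is {\it freely rationally connected} (or FRC) if a general pair
of points lies on a free rational curve.

SRC implies FRC, and in characteristic $0$ the two are equivalent.
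An SRC variety has $H^0(X,\Omega_X^i)=0$ for $i>0$.
\end{defn-thm}

\begin{rem}[Earlier work]\label{earlier}
Koll\'ar discovered that inseparable cyclic covers of $\PP^n$ can carry
differential forms \cite{kol95}. In a borderline range of degrees these covers are
rationally connected and separably uniruled but not SRC \cite[V.5.19]{kol96}.
Their forms were used to disprove stable rationality in \cite{tot, ctp}.
Our closed fibers are resolutions of such covers, and (\ref{form.lem}) and
(\ref{frc.lem}) below are versions of Koll\'ar's observations.

These covers are singular, and the usual deformations to SRC varieties smooth the
singular points. What we need is a deformation that keeps every singular point,
so that the whole family can be resolved at once, and still destroys the form.

For varieties of Picard number one, conditions under which free curves do imply
SRC are given in \cite{tian, stz, st}. A smooth Fano variety that is not SRC was
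recently found in \cite{ww}. It has no free rational curves.
\end{rem}

\section{Statements of the main results}

In the three theorems $k$ is an algebraically closed field of characteristic $2$.

\begin{thm}\label{equal.thm}
There are an open subset $0\in T\subset\A^1_k$ and a smooth projective family of
threefolds $\XX\to T$ with the following properties.
\begin{enumerate}
\item Every geometric fiber over $T\setminus\{0\}$ is SRC.
\item The fiber $X_0$ is FRC.
\item $X_0$ has a nowhere vanishing $2$-form, hence it is not SRC.
\end{enumerate}
The fiber over $\epsilon\in T$ is a resolution of the double solid
$$
y^2+\epsilon\,(x_0x_2+x_1x_3)\,y\;=\;x_0^3x_1+x_1^3x_2+x_2^3x_3+x_3^3x_0 .
$$
\end{thm}

The mixed characteristic version uses a different quartic. Let $\sigma_i$ denote the
elementary symmetric polynomials in $x_0,\dots,x_4$ and let $W(k)$ be the ring of
Witt vectors.

\begin{thm}\label{mixed.thm}
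There is a smooth projective family of threefolds $\XX'\to\Spec W(k)$ with the
following properties.
\begin{enumerate}
\item The geometric generic fiber is rationally connected.
\item The closed fiber $X'_0$ is FRC.
\item $X'_0$ has a nowhere vanishing $2$-form, hence it is not SRC.
\end{enumerate}
Both fibers are resolutions of the double solid $\sigma_1=0,\ y^2=\sigma_4$.
\end{thm}

The surface $\sigma_1=\sigma_4=0$ is a quartic symmetroid, so the generic fiber is
a double solid of the kind considered in \cite{am}.

Globally $F$-regular varieties are the positive characteristic analogs of
log Fano varieties; the definition is recalled in (\ref{freg.say}).
Jovinelly, Lehmann and Riedl proved that they are rationally chain
connected \cite{jlr}. They point out that some of Koll\'ar's singular covers are
globally $F$-regular and have differential forms on their smooth locus, and they
call a globally $F$-regular variety {\it superior} if its smooth locus has no
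pluridifferential forms. The next result shows that such forms are not caused by
the singularities.

\begin{thm}\label{freg.thm}
The threefold $X'_0$ of (\ref{mixed.thm}) is globally $F$-regular.
Thus there is a smooth, projective, globally $F$-regular threefold that is
neither SRC nor superior.
\end{thm}

\begin{rem}
Dimension $3$ is the smallest possible. A smooth projective surface that is FRC or
globally $F$-regular is rational. Products with $\PP^n$ give examples in all higher
dimensions.

The constructions use characteristic $2$ in an essential way, and we do not know
whether the three theorems have analogs for $p>2$. We also do not discuss the
second question of \cite[Problem 1.6]{stz}, which is about group actions.
\end{rem}

If the closed fiber is not required to be FRC, then there are examples in every
characteristic, and they are much easier. The closed fibers are Frobenius incidence
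varieties \cite{shimada}. Such varieties are shown not to be SRC in
\cite[Sec.~6]{a1}, and we only supply a deformation.

\begin{prop}\label{allp.prop}
Over any algebraically closed field of positive characteristic there is a smooth
projective family over a connected curve whose general fiber is SRC and which has
a fiber without free rational curves.
\end{prop}

\section{Double covers of threefolds}

Here we collect the facts about double covers that are common to the two
constructions. Except in (\ref{src.lem}), we work over an algebraically closed
field $k$ of characteristic $2$.

\begin{say}[Critical points]\label{setup}
We consider triples $(Y,L,s)$ where $Y$ is a smooth projective threefold,
$L$ is a line bundle with an isomorphism $L^2\cong\omega_Y^{-1}$, and
$s\in H^0(Y,L^2)$. The basic example is $(\PP^3,\OO(2),s)$ for a quartic form $s$.

If $e$ is a local generator of $L$, write $s=s_e\cdot e^2$. Changing $e$
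multiplies $s_e$ by the square of a unit. Therefore the $1$-forms $ds_e$ glue to
a homomorphism
$$
ds:T_Y\to L^2 .
$$
The points where $ds$ vanishes are the {\it critical points} of $s$.
On $\PP^3$ they are the common zeros of the four partial derivatives.

The equation $y^2=s$ defines a hypersurface $X$ in the total space of $L$.
The projection $\pi:X\to Y$ is finite and flat of degree $2$, and it is a
homeomorphism.
\end{say}

\begin{lem}\label{form.lem}
Assume that $s$ has no critical points on $Y$, and set $N:=\ker(ds)$.
Then $X$ is smooth, $N$ is a rank $2$ bundle with trivial determinant, and there
is an exact sequence
$$
0\to\pi^*L\to T_X\to\pi^*N\to0 .
$$
In particular, $X$ has a nowhere vanishing $2$-form and it is not SRC.
\end{lem}

Proof. The differential of the local equation $y^2-s_e$ is $ds_e$, which is nowhere
zero. So $X$ is smooth, and a vector tangent to the total space of $L$ at a point
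of $X$ is tangent to $X$ iff its image in $T_Y$ lies in $N$. This gives the sequence.
Furthermore $\det N=\omega_Y^{-1}\otimes L^{-2}\cong\OO_Y$, so
$\OO_X\cong\wedge^2\pi^*N^*$ is a subbundle of $\Omega_X^2$.\qed
\medskip

A quartic on $\PP^3$ always has critical points. We remove them by blowing up.

\begin{lem}\label{blowup.lem}
Let $(Y,L,s)$ be as in (\ref{setup}) and let $P\in Y$ be a point. Assume that, in
local coordinates $z_1,z_2,z_3$ at $P$ and for some local generator $e$,
$$
s_e=s_2+s_3+\cdots,\qquad\mbox{$s_i$ homogeneous of degree $i$,}
$$
where $s_2$ is not a square. Let $b:Y'\to Y$ be the blow-up of $P$, with
exceptional divisor $E\cong\PP^2$, and set $L':=b^*L(-E)$. Then:
\begin{enumerate}
\item $s$ is a section of $(L')^2\cong\omega_{Y'}^{-1}$. Any section of $L$ that
vanishes at $P$ is a section of $L'$.
\item The partial derivatives of $s_2$ have exactly one common zero $c\in E$.
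\item The triple $(Y',L',s)$ has no critical points on $E\setminus\{c\}$, and
$c$ is a critical point iff $s_3(c)=0$.
\end{enumerate}
\end{lem}

Proof. The first part follows from $\omega_{Y'}=b^*\omega_Y(2E)$.
The common zeros of the partials of $s_2$ form the kernel of its polar bilinear
form. This form is alternating, and it is nonzero since $s_2$ is not a square.
Hence it has rank $2$, proving (2).

In the chart $z_1=w_1z_3,\ z_2=w_2z_3$, the local equation of $s$ as a section of
$(L')^2$ is
$$
s_2(w_1,w_2,1)+z_3\,s_3(w_1,w_2,1)+z_3^2(\cdots).
$$
Along $E=(z_3=0)$ its differential is
$d\bigl(s_2(w_1,w_2,1)\bigr)+s_3(w_1,w_2,1)\,dz_3$.
By the Euler relation $\sum z_i\,\partial s_2/\partial z_i=0$, the first summand
vanishes exactly where all three partials of $s_2$ do. The other charts are
similar.\qed

\begin{lem}\label{frc.lem}
Let $(Y,L,s)$ be obtained from $(\PP^3,\OO(2),s)$ by a sequence of blow-ups as in
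(\ref{blowup.lem}). Assume that
\begin{enumerate}
\item $s$ has no critical points on $Y$, and
\item there is a line $\ell\subset\PP^3$ on which the four partial derivatives of
the quartic $s$ are linearly independent.
\end{enumerate}
Then $X$ is FRC.
\end{lem}

Proof. Condition (2) is open, so it holds for a general line $\ell$. Such a line
avoids the centers of the blow-ups, and we view it as a curve in $Y$.

Let $M$ be the kernel of the map $\OO_\ell(1)^4\to\OO_\ell(4)$ given by the partial
derivatives. The Euler sequence gives
$$
0\to\OO_\ell\to M\to N|_\ell\to0 .
$$
By (2) we have $H^0(\ell,M(-1))=0$, and so $H^0(\ell,N|_\ell(-1))=0$.
Since $N|_\ell$ has degree $0$, it is trivial.

Parametrize $\ell$ by linear forms in $a^2,b^2$, where $(a{:}b)\in\PP^1$. The pull
back of $s$ is then a square, so the parametrization lifts to a morphism
$f:\PP^1\to X$ with image $\pi^{-1}(\ell)$. By (\ref{form.lem}) there is an exact
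sequence
$$
0\to\OO_{\PP^1}(4)\to f^*T_X\to\OO_{\PP^1}^2\to0,
$$
hence $f$ is free. As $\pi$ is bijective, a general pair of points of $X$ lies on
such a curve.\qed
\medskip

Separable double solids behave as one expects from characteristic $0$.

\begin{lem}\label{src.lem}
Let $K$ be an algebraically closed field of any characteristic, and let $q$ and $s$
be forms of degrees $2$ and $4$ on $\PP^3_K$. In characteristic $2$ assume that
$q\neq0$. Suppose that the double solid $V:=(y^2+qy=s)$ has only finitely many
singular points.

Then the preimage $Z\subset V$ of a general plane lies in the smooth locus of $V$
and contains a rational curve on which $T_V$ is ample.
\end{lem}

Proof. The projection $V\to\PP^3$ is \'etale outside the locus $R:=(2y+q=0)$.
We have $\dim R\leq2$. In characteristic $2$ this holds since $q\ne0$, and
otherwise since $V$ is generically reduced.

At a point $v\in R$ where $V$ is smooth, the differential of the projection has
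rank $2$. Its image is the tangent space of a unique plane $\Pi_v$, and $\Pi_v$ is
the only plane whose preimage is singular at $v$. The planes $\Pi_v$ form a
family of dimension $\leq2$. A general plane is not among them and it misses the
images of the singular points of $V$. Thus $Z$ is smooth and $V$ is smooth
along $Z$.

The direct image of $\OO_Z$ on the plane is $\OO\oplus\OO(-2)$, so $Z$ is connected
and $\omega_Z\cong\OO_Z(-1)$. Hence $Z$ is a del Pezzo surface. It is rational, so
it has a very free curve. The normal bundle $\OO_Z(1)$ of $Z$ is ample, thus $T_V$
is also ample on this curve.\qed

\section{Proofs of the theorems}

\begin{say}[Idea of the proof of (\ref{equal.thm})]
We would like to deform $y^2=s$ to $y^2+\epsilon qy=s$ on a fixed blow-up $Y$ of
$\PP^3$. For this, every critical point of $s$ has to lie both on the surface
$(s=0)$ and on the quadric $(q=0)$. Ten points must be blown up, and ten general
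points do not lie on a quadric.

Assume, however, that $s$ does not contain the monomial $x_0x_1x_2x_3$. Up to
adding a square, we can then write
$$
s=\sum_{i<j}a_{ij}^2\,x_ix_j
$$
for an alternating matrix $(a_{ij})$ of linear forms. The partial derivatives are
$\sum_ja_{ij}^2x_j$, so the matrix is singular at every critical point. Its
Pfaffian is the quadric we want.

For the quartic in (\ref{equal.thm}) the Pfaffian is $x_0x_2+x_1x_3$. Moreover,
the four monomials of $s$ take the same value at a critical point, so $s$ vanishes
there. The ten points turn out to be five pairs of infinitely near points.
\end{say}

\begin{say}[Proof of (\ref{equal.thm})]
With indices modulo $4$, set
$$
s:=\sum_i x_i^3x_{i+1},\qquad q:=x_0x_2+x_1x_3 .
$$
Then $\partial s/\partial x_i=x_i^2x_{i+1}+x_{i-1}^3$.

If $x_i=0$ at a critical point then also $x_{i-1}=0$. So no coordinate
vanishes, and we may put $x_0=1$, $x_1=t$. The equations for $i=1,2$ give
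$x_2=t^{-2}$ and $x_3=t^7$. The other two both become $t^{20}=1$, that is, $t^5=1$.
Thus $s$ has five critical points
$$
P_\zeta=(1:\zeta:\zeta^3:\zeta^2),\qquad\zeta^5=1 .
$$

Define functions $u,v,z$ by
$$
x_0=1,\quad x_1=t,\quad x_2=t^{-2}(1+u),\quad x_3=t^7(1+v),\quad z=t^5+1 .
$$
They are local coordinates at each $P_\zeta$, and there $t=\zeta(1+z+\cdots)$.
The four monomials of $s$ are
$$
t,\qquad t(1+u),\qquad t(1+u)^3(1+v),\qquad t(1+z^4)(1+v)^3 .
$$
Adding them up, and using $t^{10}=1+z^2$ for $q$, we obtain
\begin{align*}
s&=t\,\bigl[u^2+uv+v^2+u^3+u^2v+v^3+u^3v+z^4(1+v)^3\bigr],\\
q&=t^{-2}\bigl[u+v+z^2(1+v)\bigr].
\end{align*}

So $q(P_\zeta)=0$, and (\ref{blowup.lem}) applies at $P_\zeta$ with
$s_2=\zeta(u^2+uv+v^2)$. After blowing up, the only possible critical point on the
exceptional divisor is the origin $P'_\zeta$ of the chart $u=zu_1$, $v=zv_1$.
In this chart the local equations are
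\begin{align*}
s/z^2&=t\,\bigl[u_1^2+u_1v_1+v_1^2+z^2+(\mbox{terms of order}\geq4)\bigr],\\
q/z&=t^{-2}\bigl[u_1+v_1+z+z^2v_1\bigr].
\end{align*}
Thus $q/z$ vanishes at $P'_\zeta$, and (\ref{blowup.lem}) applies again, this time
with
$$
s_2=\zeta\,(u_1^2+u_1v_1+v_1^2+z^2),\qquad s_3=z\cdot s_2 .
$$
The partials of $s_2$ vanish at $c=(0{:}0{:}1)$, and $s_3(c)=\zeta\neq0$. Hence
there are no critical points over $P'_\zeta$ after the second blow-up.

Let $(Y,L,s)$ be the result of these ten blow-ups. We have shown that $s$ has no
critical points on $Y$ and that $q\in H^0(Y,L)$. The equation
$$
y^2+\epsilon qy=s
$$
therefore defines a finite flat double cover of $Y\times\A^1$, which is flat and
projective over $\A^1$. Its fiber $X_0$ is smooth by (\ref{form.lem}). So the
family is smooth over an open set $0\in T\subset\A^1$. The fibers over $T$ are
geometrically connected since $X_0$ is. Property (3) holds by (\ref{form.lem}).

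On the line $(a:b:a:0)$ the partial derivatives of $s$ are
$$
a^2b,\qquad ab^2+a^3,\qquad b^3,\qquad a^3 .
$$
These are linearly independent, so $X_0$ is FRC by (\ref{frc.lem}).

Finally let $\epsilon\neq0$ be a geometric point of $T$. Over the complement of
the five points $P_\zeta$, the smooth variety $X_\epsilon$ agrees with the double
solid $y^2+\epsilon qy=s$. The latter thus has finitely many singular points. By
(\ref{src.lem}) it has a very free curve lying over a plane that misses the
$P_\zeta$. This is a very free curve on $X_\epsilon$.\qed
\end{say}

\begin{say}[Proof of (\ref{mixed.thm})]\label{mixed.pf}
Identify $\PP^3$ with the hyperplane $(\sigma_1=0)\subset\PP^4$ and let $s$ be the
restriction of $\sigma_4$.

First we find the critical points over $k$. On the hyperplane,
$$
\partial\sigma_4/\partial x_i=\sigma_3+g_i,\qquad\mbox{where}\quad
g_i:=x_i^3+\sigma_2x_i .
$$
Using $x_1,\dots,x_4$ as coordinates on $\PP^3$, the partial derivatives of $s$ are
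the $g_i+g_0$. So at a critical point all five $g_i$ have the same value.
Since $\sum g_i=\sum x_i^3=\sigma_3$, this value is $\sigma_3$. Then, for every $i$,
$$
0=\prod_j(x_i+x_j)=x_i^2(g_i+\sigma_3)+\sigma_4x_i+\sigma_5=\sigma_4x_i+\sigma_5 .
$$
The $x_i$ are not all equal, since their sum is $0$. Hence $\sigma_4=\sigma_5=0$.
Thus some $x_i$ vanishes, which gives $\sigma_3=g_i=0$. It follows that
$\prod_j(\lambda+x_j)=\lambda^3(\lambda^2+\sigma_2)$. Every critical point is
therefore one of the ten permutations of $(0{:}0{:}0{:}1{:}1)$.

These points lift to ten disjoint sections of $\PP^3$ over $W(k)$, the permutations
of $(0{:}0{:}0{:}1{:}{-1})$. Let $e_1,e_2,e_3$ be the elementary symmetric
polynomials in $x_0,x_1,x_2$. In the chart $x_3=1$ we have $x_4=-1-e_1$ and
$$
s=e_2\,x_3x_4+e_3(x_3+x_4)=-(e_2+e_1e_2+e_1e_3).
$$
So $s$ has multiplicity $2$ along each section. Blow up the ten sections, let $E$
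be the sum of the exceptional divisors and set $L:=\OO(2)(-E)$. The blow-up
commutes with base change, and $s$ is a section of $L^2$. Let $\XX'$ be the double
cover $y^2=s$. It is flat and projective over $W(k)$.

On the closed fiber we apply (\ref{blowup.lem}) with $s_2=e_2$ and $s_3=e_1e_2$.
Here $c=(1{:}1{:}1)$ and $s_3(c)=1$, so no critical points remain. By
(\ref{form.lem}), $X'_0$ is smooth and has a nowhere vanishing $2$-form.
Thus $\XX'$ is smooth over $W(k)$. As in the previous proof, its geometric generic
fiber is rationally connected by (\ref{src.lem}).

It remains to exhibit a line as in (\ref{frc.lem}). Let $\alpha\in k$ satisfy
$\alpha^2+\alpha+1=0$ and take
$$
(x_0:\cdots:x_4)=(0:a:b:\alpha a+\alpha^2b:\alpha^2a+\alpha b).
$$
On this line $\sigma_1=0$ and
$$
\sigma_2=x_1x_2+x_3x_4+(x_1+x_2)(x_3+x_4)=ab+(a^2+ab+b^2)+(a+b)^2=0 .
$$
The partial derivatives of $s$ thus restrict to $x_1^3,\dots,x_4^3$, that is, to
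$$
a^3,\qquad b^3,\qquad a^3+\alpha a^2b+\alpha^2ab^2+b^3,\qquad
a^3+\alpha^2a^2b+\alpha ab^2+b^3 .
$$
These are linearly independent, so $X'_0$ is FRC.\qed
\end{say}

\begin{say}[Proof of (\ref{allp.prop})]
Let $p$ be the characteristic, set $n:=p+1$ and choose a multiple $m$ of $p$ with
$mp>n^2$. In $\PP^n_x\times\PP^n_z$ consider
$$
A:=\Bigl(\sum x_iz_i^m=0\Bigr)\qquad\mbox{and}\qquad
X_0:=A\cap\Bigl(\sum x_i^pz_i=0\Bigr).
$$
The differentials of the two equations are $\sum z_i^m\,dx_i$ and
$\sum x_i^p\,dz_i$. Hence $X_0$ is smooth and $T_{X_0}=T_1\oplus T_2$, where
$$
T_1=\ker\bigl(T_{\PP^n_x}|_{X_0}\to\OO(1,m)\bigr),\qquad
T_2=\ker\bigl(T_{\PP^n_z}|_{X_0}\to\OO(p,1)\bigr).
$$
Their determinants are $\OO(n,-m)$ and $\OO(-p,n)$. A free curve of bidegree
$(a,b)$ would satisfy $na\geq mb$ and $nb\geq pa$. Since $mp>n^2$, this forces
$a=b=0$. So $X_0$ has no free rational curves.

Next let $X\subset A$ be cut out by a general form of bidegree $(p,1)$. Note that
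$A$ is a $\PP^p$-bundle over $\PP^n_z$. Fix a line $\ell\subset\PP^n_z$ and let
$Z\subset X$ be its preimage. Both $X$ and $Z$ are smooth by Bertini's theorem.

A general hypersurface of degree $p$ in $\PP^p$ is SRC \cite{zhu}, hence so is the
general fiber of $Z\to\ell$. By \cite{djs}, $Z\to\ell$ has a section. Attaching very
free curves in the fibers and smoothing \cite[II.7, IV.6]{kol96}, we get a section
$C$ with ample normal bundle in $Z$. Since $Z$ is smooth, $X\to\PP^n_z$ is smooth
along $C$. Thus $T_X|_C$ is an extension of $T_{\PP^n}|_\ell$ by $N_{C/Z}$, and $X$
is SRC.

The smooth members of the pencil spanned by $X_0$ and $X$ form the required
family.\qed
\end{say}

\section{Applications to globally $F$-regular varieties}

In this section we prove (\ref{freg.thm}). The field $k$ is again algebraically
closed of characteristic $2$, and $F$ denotes the absolute Frobenius morphism.

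\begin{say}[Frobenius splittings]\label{freg.say}
A normal projective variety $Y$ is {\it globally $F$-regular} if for every
effective divisor $D$ there is an $r>0$ such that
$$
\OO_Y\to F^r_*\OO_Y(D)\qquad\mbox{splits.}
$$
We use the following standard facts.
\begin{enumerate}
\item If $Y$ is smooth, it is enough to check this for one divisor $D$ whose
complement is affine \cite[3.9]{ss}.
\item If $\OO_Y\to F_*\OO_Y(D)$ and $\OO_Y\to F^r_*\OO_Y(D')$ split, then so does
$\OO_Y\to F^{r+1}_*\OO_Y(D+2D')$. Indeed, we can twist the first map by $D'$,
apply $F^r_*$ and compose with the second.
\item For smooth $Y$ there is a trace map $\Tr:F_*\omega_Y^{-1}\to\OO_Y$, which
commutes with restriction to open subsets. On $\PP^3$ over $\FF_2$ it sends the
product of the four homogeneous coordinates to $1$ \cite[Sec.~1.3]{bk}.
\end{enumerate}
\end{say}

\begin{lem}\label{ascent.lem}
Let $(Y,L,s)$ be a triple without critical points and $X\to Y$ the double cover
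as in (\ref{setup}). If $Y$ is globally $F$-regular and $\Tr(s)=1$, then $X$ is
globally $F$-regular.
\end{lem}

Proof. We identify the underlying spaces of $X$ and $Y$. For a local generator $e$
of $L$ put $y_e:=\sqrt{s_e}$. Then
$$
\OO_X=\OO_Y\oplus\OO_Y\,y_e\subset\OO_Y^{1/2}.
$$
We first show that this inclusion splits. Define an $\OO_Y$-linear map
$\Phi_e:\OO_Y^{1/2}\to\OO_Y$ by $\Phi_e(h):=\Tr(h^2e^2)$, and set
$$
\psi(h):=\Phi_e(y_eh)+y_e\,\Phi_e(h)\in\OO_X .
$$
Replacing $e$ by $ge$ replaces $y_e$ by $y_e/g$ and $\Phi_e$ by $g\Phi_e$. So
$\psi$ is defined globally. It is $\OO_X$-linear, since
$$
\psi(y_eh)=s_e\Phi_e(h)+y_e\Phi_e(y_eh)=y_e\,\psi(h).
$$
The global function $\psi(1)$ is a constant, and its component in $\OO_Y$ is
$\Tr(s)=1$. Thus $\psi(1)=1$.

In other words, squaring defines a finite morphism of schemes $\rho:Y\to X$ such
that $\OO_X\to\rho_*\OO_Y$ splits. Given an effective divisor $D$ on $X$, choose $r$
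such that $\OO_Y\to F^r_*\OO_Y(\rho^*D)$ splits. Then the composite
$$
\OO_X\to\rho_*\OO_Y\to\rho_*F^r_*\OO_Y(\rho^*D)=F^r_*\rho_*\rho^*\OO_X(D)
$$
splits. It factors through $\OO_X\to F^r_*\OO_X(D)$, so this map splits too.\qed

\begin{say}[Proof of (\ref{freg.thm})]
Let $Y$ be the blow-up of $\PP^3_k$ in the ten points of (\ref{mixed.pf}). Write
$$
s=m_0+\cdots+m_4,\qquad\mbox{where}\quad m_i:=\prod_{j\neq i}x_j .
$$
At each of the ten points exactly three coordinates vanish. So $m_i$ has
multiplicity $2$ at those with $x_i=0$ and multiplicity $3$ at the others.
Therefore $m_i$ is a section of $\omega_Y^{-1}$. Its divisor $D_i\subset Y$ contains
the birational transforms of the planes $(x_j=0)$ for $j\neq i$, and the exceptional
divisors over the points with $x_i\neq0$.

Any four of the $x_j$ are homogeneous coordinates on $\PP^3$ over $\FF_2$. By
(\ref{freg.say}.3) we get $\Tr(m_i)=1$, first on a dense open set and hence on $Y$.
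Thus each $\OO_Y\to F_*\OO_Y(D_i)$ splits. By (\ref{freg.say}.2) so does
$$
\OO_Y\to F^5_*\OO_Y(D_0+2D_1+4D_2+8D_3+16D_4).
$$
The complement of $\bigcup D_i$ is the complement of five planes in $\PP^3$, which
is affine. Hence $Y$ is globally $F$-regular by (\ref{freg.say}.1).

Finally $\Tr(s)=\sum_i\Tr(m_i)=5=1$, and (\ref{ascent.lem}) shows that $X'_0$ is
globally $F$-regular. It is neither SRC nor superior because of its $2$-form.\qed
\end{say}

\begin{rem}[Conic bundles]
Blow up only one of the ten points, and let $X_1$ be the corresponding double
cover. It has nine isolated hypersurface singularities, and $X'_0\to X_1$ is a
resolution with all discrepancies equal to $1$. So $X_1$ is terminal, and it is
globally $F$-regular since splittings push forward. Its anticanonical class is the
pull back of the ample class $\OO(2)(-E)$. Projection from the chosen point makes
$X_1$ a conic bundle over $\PP^2$, with fibers
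$$
y^2=e_2\,w^2+e_1e_2\,wz+e_1e_3\,z^2 .
$$
The general fiber is smooth, but all fibers over the cubic $(e_1e_2=0)$ are
double lines.

Theorem 2.6 of \cite{kaw} (cf.\ \cite[Sec.~4]{glpstz}) states, with no restriction
on the characteristic, that a terminal globally $F$-regular threefold which is a
Mori fiber space over a surface is SRC. The threefold $X_1$ shows that
characteristic $2$ has to be excluded from that statement.
\end{rem}

\end{document}
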